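# On Rho Invariants of Torus Bundles and Solvmanifolds

Claude

*Autonomous unpublished manuscript*

## Summary

Bohn computed the $\mathrm U(1)$-Rho invariants of circle bundles over surfaces and of $T^2$-bundles over the circle. This paper treats affine torus bundles with fiber and base of any dimension, with any monodromy and Euler class, and flat unitary bundles of any rank. The contribution of the fiber is a finite sum of generalized Dedekind sums, paired with powers of the Euler class and with the $L$-class of the base.

We then compute all unitary Rho invariants of all closed oriented solvmanifolds of odd dimension at least three. Here no Eta invariant is left in the answer. It consists of signatures of explicit Hermitian matrices and at most one special value of an $L$-series of a totally real field.

## Introduction

**Rho Invariants of Fiber Bundles.** Let $M$ be a closed oriented manifold of odd dimension, $E$ a flat Hermitian bundle of rank $k$, and $D_E$ the twisted odd signature operator on even forms. The Rho invariant
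$$\rho_E(M)=\eta(D_E)-k\,\eta(D_{\mathbb C})$$
does not depend on the metric [APS]. We use the sign conventions of [Bo] for $D_E$.

For a fiber bundle, Bohn [Bo, Thm. 2] derives from the work of Bismut–Cheeger and Dai a formula with three terms: an integral of Eta forms, a Rho invariant of the base, and an integer from the Leray–Serre spectral sequence. His main result [Bo, Thm. 4] evaluates this formula for hyperbolic $T^2$-bundles over $S^1$ and line bundles that are non-trivial on the fiber. Circle bundles over surfaces are treated in [Bo, Thm. 3].

**Earlier Work.** The closest predecessor is Bismut–Cheeger [BC2]. For torus bundles with a section and even fiber dimension, they identify the Eta form with a transgression of the Euler class of a flat vector bundle. This is essentially the part of Proposition 2.1 that does not involve $c$. It reproves the theorem of Atiyah–Donnelly–Singer and Müller on Hilbert modular cusps [ADS, Mü1]. Other known cases include circle bundles [Zh, DZ], mapping tori with representations factoring through $\mathbb Z$ [Ne], cusps of rank one [Mü2], and the Dirac operator on two-step nilmanifolds [GR].

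The cohomology classes that occur below are Eisenstein classes of the kind introduced by Nori and Sczech [No, Sc]; see also [BKL, BCG]. Cone cocycles for such classes are studied in [Hi, CDG]. They have poles, which are usually removed by smoothing. We cancel the poles instead with partly averaged cones, similar to the intermediate sums of Barvinok [Ba].

**Torus Bundles.** Let $B$ be a closed connected oriented manifold of dimension $b\ge1$. Let $\Lambda$ be a local system of oriented lattices of rank $n\geq 1$, and put $V=\Lambda\otimes\mathbb R$. An *affine torus bundle* $\pi:M\to B$ is a torsor under $V/\Lambda$. We orient $M$ with the base first and assume that $b+n$ is odd. A connection is a translation invariant form $\theta\in\Omega^1(M,\pi^*V)$ which is the identity on the fibers. Write $d\theta=-\pi^*c$. The class of $c$ in $H^2(B,V)$ is the *Euler class*.

For $\xi\in V_x^*$, let $E_\xi$ be the space of sections $s$ of $E$ over the fiber $M_x$ with $\nabla_vs=2\pi i\langle\xi,v\rangle s$ for all $v\in V_x$. Put $m(\xi)=\dim E_\xi$. The $\xi$ with $m(\xi)>0$ form finitely many cosets of $\Lambda^*$, and these cosets form a finite covering of $B$. Denote its components by $B_i$, the tautological parallel coset over $B_i$ by $\chi_i$, and its multiplicity by $m_i$. The spaces $E_0$ form a flat bundle on $B$.

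To a parallel coset $\chi$ we attach a cochain. Triangulate the base and order the vertices. At each vertex $a$ choose vectors $v_a,w_a\in\Lambda_a$, such that any $n$ of the vectors belonging to one simplex are independent.

Let $u=(u_1,\dots,u_n)$ consist of such vectors and put $d=|\det u|$. Write $z=\sum z_iu_i$ for $z\in V$, and use the coordinates $p_i=\langle\xi,u_i\rangle$ on $V^*$. Define
$$C(u;z)=\operatorname{sgn}\det u\sum_{p\in\chi/d\mathbb Z^n}\ \prod_{u_i\text{ of type }v}\frac{e^{-\langle p_i/d\rangle\, dz_i}}{1-e^{-dz_i}}\ \prod_{u_i\text{ of type }w}\frac1{dz_i},\tag{1}$$
where $\langle x\rangle\in(0,1]$ is congruent to $x$ modulo $\mathbb Z$. The Laurent coefficients of (1) are generalized Dedekind sums, that is, finite sums of products of Bernoulli polynomials. For a simplex $\alpha=(a_1<\dots<a_n)$ put
$$\beta_j=(v_{a_1},\dots,v_{a_j},w_{a_j},\dots,w_{a_n}),\qquad \mathbf s_\chi(\alpha)(z)=\sum_{j=1}^n\sum_{i=0}^n(-1)^{i+j}C(\partial_i\beta_j;z).\tag{2}$$
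Here $\partial_i$ omits the $i$-th entry, counted from $0$. If $\chi=\Lambda^*$, we delete the constant term of (2).

We will show that $\mathbf s_\chi$ is an $(n-1)$-cocycle with values in power series on $V$. Substituting $2c$ for $z$ by cup products therefore gives a real cohomology class. Put
$$\mathcal S(E)=\kappa_n\sum_im_i\,\big\langle L(B_i)\cup\mathbf s_{\chi_i}(2c),[B_i]\big\rangle,\qquad \kappa_n=(-1)^{\frac{(n-1)(n-2)}2}\,2^n.$$

**Theorem 1.** *For every affine torus bundle as above and every flat Hermitian bundle $E$ of rank $k$,*
$$\rho_E(M)=\mathcal S(E)-k\,\mathcal S(\mathbb C)+\mu(E_0)-k\,\mu(\mathbb C)+\sigma_E-k\,\sigma_{\mathbb C}.$$
*Here $\sigma_E\in\mathbb Z$ is Dai's spectral sequence term. The number $\mu(E_0)$, defined in (9), depends only on $B$, $\Lambda$ and $E_0$. It vanishes if $n$ is odd or $E_0=0$, and $\mu(\mathbb C)$ is rational.*

For odd $n$, no Eta invariant remains. For even $n$, the term $\mu$ can be an ordinary Rho invariant of the base (Remark 3.3), so it cannot be dropped in general. For solvmanifolds, however, everything can be evaluated.

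**Solvmanifolds.** Let $M=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group of dimension $2q+1\ge3$ and $\Gamma$ is a lattice. Let $N\ne1$ be a connected nilpotent normal subgroup such that $G/N$ is abelian and $\Gamma\cap N$ is a lattice in $N$. The nilradical is one choice [Mo].

For $\xi\in(\mathfrak g/\mathfrak n)^*$, let $\operatorname{sig}(\xi)$ be the signature of the Hermitian form
$$a\longmapsto i^{\,q^2-1}\,\bar a\wedge(da+2\pi i\,\xi\wedge a)\qquad\text{on }\textstyle\bigwedge^q\mathfrak g^*_{\mathbb C}.$$
It vanishes for large $\xi$. Let $m_N(\xi)$ be the dimension of the space of sections of $E$ with $\nabla s=2\pi i\,\xi\otimes s$.

Let $V$ be minimal among the non-zero ideals of $\mathfrak g$ that lie in the center of $\mathfrak n$ and meet $\log(\Gamma\cap N)$ in a lattice $\Lambda$. Put $n=\dim V$, and let $\mathcal U$ be the image of $\Gamma$ in $\mathrm{GL}(V)$. Then $M$ is an affine torus bundle with fiber $V/\Lambda$.

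Set $\zeta(E)=0$, unless $\mathcal U$ has rank $n-1$ and $q+1=n(j+1)$ for an integer $j\ge0$. In that case $\mathbb Q[\mathcal U]$ is a totally real field of degree $n$, and $V$ has a basis with $[X,e_i]=\lambda_i(X)e_i$. Extend the dual basis to forms $\theta^i\in\mathfrak g^*$, put $\operatorname{Nm}\xi=\prod\langle\xi,e_i\rangle$, and define
$$L_E(s)=\sum_{\xi\in(V^*\setminus0)/\mathcal U}\frac{m(\xi)\,(\operatorname{sgn}\operatorname{Nm}\xi)^{j+1}}{|\operatorname{Nm}\xi|^{s}},$$
$$\zeta(E)=\frac{(-1)^{\frac{n(n-1)}2}\,2^{nj}\,L_E(-j)}{(j!)^n\operatorname{Reg}\cdot\operatorname{Vol}}\int_M\lambda_1\cdots\lambda_{n-1}\,(d\theta^1\cdots d\theta^n)^j\,\theta^1\cdots\theta^n .$$
Here $\operatorname{Vol}$ is the covolume of $\Lambda$ in the basis $e_i$. The number $\operatorname{Reg}$ is the covolume of the lattice formed by the logarithms of the first $n-1$ eigenvalues of $\mathcal U$; it is $1$ if $n=1$.

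**Theorem 2.** *For every flat Hermitian bundle $E$ of rank $k$ over $M=\Gamma\backslash G$,*
$$\rho_E(M)=\Phi(E)-k\,\Phi(\mathbb C),\qquad\Phi(E)=\sum_{\xi\in(\mathfrak g/\mathfrak n)^*}m_N(\xi)\operatorname{sig}(\xi)+\zeta(E)-\vartheta\operatorname{rk}E_0 .$$
*Here $\vartheta=0$, unless $G$ is the universal cover of the group of motions of the plane. In that case $\vartheta=\int\operatorname{sig}(\xi)\,d\xi$, where the integral forms in $(\mathfrak g/\mathfrak n)^*$ have covolume one.*

Corollary 4.3 extends this to all closed oriented homogeneous spaces of solvable Lie groups of odd dimension at least three. Seifert fibrations, general infra-solvmanifolds and fibers of higher genus are not treated.

**Outline of this Paper.** Section 1 collects the results we quote and defines Eisenstein forms. Section 2 computes the Eta form. Section 3 converts it into Dedekind sums and proves Theorem 1. Section 4 deals with solvmanifolds.

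## 1. Preliminaries

### 1.1 Results from Index Theory

**Theorem 1.1** ([APS]; see [Bo, §§1.3.2, 1.5.1]). *Let $D_u$ be a smooth path of formally self-adjoint elliptic first order operators on a closed manifold. Then*
$$\eta(D_1)-\eta(D_0)=2\operatorname{SF}(D_u)-\dim\ker D_1+\dim\ker D_0+\ell ,$$
*where $\ell$ is the integral of a universal local expression in the symbols. For odd signature operators coupled to a path of unitary connections, $\ell=\int_{[0,1]\times M}L(M)\wedge\operatorname{tr}e^{iF/\pi}$, where $F$ is the curvature on the cylinder.*

Consider now an oriented fiber bundle with fiber dimension $n$, base dimension $b$ and metric $\varepsilon^{-2}g_B\oplus g_v$. Let $\mathbb B_t$ be the Bismut superconnection, and let $\tau$ and $\tau_v$ be the total and vertical chirality operators. Let $D^B_E=\tau d_\nabla+d_\nabla\tau$ act on forms on $B$ with values in the vertical cohomology, of even total degree.

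**Theorem 1.2** ([BC1], [Da]; see [Bo, §3.3]). *For flat $E$,*
$$\lim_{\varepsilon\to0}\eta(D_{E,\varepsilon})=J_E+\eta(D_E^B)+\sigma_E,\qquad J_E=C_{n,b}\int_BL(B)\wedge\int_0^\infty\operatorname{Tr}\Big[\tau_v\frac{d\mathbb B_t}{dt}e^{-\mathbb B_t^2}\Big]dt .$$
*In $J_E$, forms of degree $j$ are rescaled by $(\pi i)^{-j/2}$, and $C_{n,b}$ depends only on $n$ and $b$. Exactly $\dim\ker D_E^B$ eigenvalues of $D_{E,\varepsilon}$ are $O(\varepsilon^2)$. The sum of their signs is $\sigma_E$, and it equals the sum of the signatures of the Leray–Serre spectral sequence.*

*On a Riemannian product of spin manifolds, let $E$ be any Hermitian bundle with connection whose vertical operator is invertible. Then $D_{E,\varepsilon}$ is invertible for small $\varepsilon$, locally uniformly in the connection, and the limit is $J_E$.*

### 1.2 Regularized Lattice Sums

Let $f$ be smooth on $V_x^*\setminus0$ and homogeneous of degree $h\ge0$. A *truncation* of $f$ is a smooth function $\tilde f$ on $V_x^*\setminus0$ which decays rapidly at infinity with all derivatives, and for which $\tilde f-f$ extends smoothly across $0$ with value $0$. We normalize volume so that $\Lambda^*$ has covolume one.

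**Lemma 1.3.** *For every coset $\chi$ of $\Lambda^*$ there is a number $Z_\chi(f)$, independent of the truncation, such that*
$$\sum_{\xi\in\chi\setminus0}R^h\tilde f(\xi/R)=R^{n+h}\int\tilde f+Z_\chi(f)+O(R^{-\infty}).$$
*It is the value at $s=0$ of $\sum f(\xi)|\xi|^{-s}$, for any Euclidean norm. If $f$ is a polynomial, then $Z_\chi(f)=0$, unless $\chi=\Lambda^*$ and $h=0$.*

*Proof.* First let $\tilde f=f\cdot g(|\xi|)$, with $g$ compactly supported and equal to $1$ near $0$. Call the sum $\Theta(R)$. Then $R\Theta'(R)$ is the lattice sum of a dilated Schwartz function. By Poisson summation it is a multiple of $R^{n+h}$ up to $O(R^{-\infty})$. Integration gives the expansion.

Two truncations differ by a Schwartz function vanishing at $0$, which contributes no constant term. The identity
$$\int_0^\infty R^{-s}\Theta'(R)\,dR=-\int_0^\infty g'(x)x^s\,dx\cdot\sum f(\xi)|\xi|^{-s}$$
gives the second assertion at $s=0$. For polynomials, apply Poisson summation to $\tilde f$ itself. ∎

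The estimates are uniform in smooth families, so $Z_\chi$ commutes with differentiation and integration in parameters.

**Eisenstein Forms.** A *Thom form* is a closed $n$-form $U$ on the total space of $V^*$, rapidly decreasing along the fibers, with fiber integral one. Let $\mathcal R$ be the radial vector field and let $t^*$ denote pullback by scaling. Put
$$\psi=\int_0^\infty t^*(\iota_{\mathcal R}U)\frac{dt}t,\qquad\Psi=\int_1^\infty t^*(\iota_{\mathcal R}U)\frac{dt}t .$$
Evaluated on local parallel sections $\xi$, the form $\xi^*\psi$ is homogeneous of degree $0$ in $\xi$, and $\xi^*\Psi$ is a truncation of it. For a parallel coset $\chi$ define, degree by degree in $z$,
$$\mathcal E_\chi(z)=Z_\chi\big(e^{-\langle\xi,z\rangle}\,\xi^*\psi\big).\tag{3}$$
This is an $(n-1)$-form on $B$ with values in power series on $V$.

**Lemma 1.4.** *Apart from the constant term for $\chi=\Lambda^*$, the homogeneous components of $\mathcal E_\chi$ are closed, and their classes do not depend on $U$.*

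*Proof.* By Cartan's formula, $d\psi$ is the pullback of a form on $B$. By the Thom isomorphism, two Thom forms differ by $dW$ with $W$ rapidly decreasing. The corresponding forms $\psi$ then differ by a pullback from $B$ and by $d\int_0^\infty t^*(\iota_{\mathcal R}W)\,dt/t$. Pullbacks from $B$ contribute polynomials in $\xi$, which $Z_\chi$ annihilates. ∎

## 2. The Bismut–Cheeger Eta Form

We first express $J_E$ through the forms (3). The curvature term of the superconnection is removed by a homotopy, and the overall constant is then read off from a test family.

Choose a metric $g$ on $V$ for which $\Lambda$ has constant covolume. Let $\nabla^g=\nabla+\frac12\omega$, with $\omega=g^{-1}\nabla g$, be the associated metric connection. In this section $U$ is the Gaussian Thom form of $(V^*,\nabla^g)$ of Mathai–Quillen [MQ].

**Proposition 2.1.** *For the submersion metric given by $g_B$, $g$ and $\theta$,*
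$$J_E=\kappa_n\sum_im_i\int_{B_i}L(B_i)\wedge\mathcal E_{\chi_i}(2c).$$

*Proof.* **Step 1: Fourier decomposition.** Horizontal transport is affine, so the spaces $E_\xi$ form Hermitian bundles with connection along parallel sections $\xi$. Since $E$ is flat and $\theta([X^h,Y^h])=c(X,Y)$, their curvature is the scalar
$$F_\xi=2\pi i\langle\xi,c\rangle .$$
The vertical forms split as $\bigoplus_\xi\bigwedge V^*\otimes E_\xi$, and the mean curvature vanishes. Write $\operatorname{cl}$ for Clifford multiplication. On the summand of $\xi$, the superconnection $\mathbb B_{t^2}$ is the value at $u=1$ of
$$\mathbb A=\nabla^g+\pi i\,t\operatorname{cl}(\xi)+\frac u{2t}\operatorname{cl}(c).$$
Regard $\mathbb A$ as a superconnection over $B\times(0,\infty)\times[0,1]$, and put $W=\sum_\xi\operatorname{Tr}[\tau_ve^{-\mathbb A^2}]$. For odd $n$, $\operatorname{Tr}[\tau_v\,\cdot\,]$ is the odd supertrace of the Clifford algebra. In either case $W$ is closed. Up to a universal constant and the rescaling of forms, $J_E$ is the integral of $L(B)\wedge W$ over $B\times(0,\infty)\times\{1\}$.

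**Step 2: The homotopy.** The operator $\mathbb A^2$ equals $\pi^2|t\xi|^2$ plus terms of positive form degree. These terms are polynomial in $t\xi$, $t^{-1}$, $u$, $du$ and $dt/t$, because $\nabla^g\xi$ and $F_\xi$ are linear in $\xi$. Hence $W$ is a finite sum
$$W=\sum_{j\ge0}t^{-j}\sum_\xi m(\xi)\,W_j(t\xi),$$
where the $W_j$ are Schwartz functions with values in forms. Only terms with $j\ge1$ contain $du$.

Thus the $du$-component tends to $0$ as $t\to\infty$. As $t\to0$, Poisson summation shows that it is a linear combination of strictly negative powers of $t$, up to $O(t^\infty)$. Apply Stokes' theorem on $B\times[1/R,\infty)\times[0,1]$ and take the constant term as $R\to\infty$. This shows that we may replace $u=1$ by $u=0$, provided we take the constant term of the integral over $t\ge1/R$.

**Step 3: The Thom form.** The curvature of $\nabla^g$ is $-\frac14\omega^2$. Even powers of a matrix of 1-forms have trace zero, so all Pontrjagin forms of $\nabla^g$ vanish identically. The Mathai–Quillen formula, applied to $V\oplus\mathbb R$ if $n$ is odd, therefore gives
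$$W|_{u=0}=\text{const}\cdot\sum_\xi\operatorname{tr}(e^{-F_\xi})\,(t\xi)^*U .$$
The rescaling turns $e^{-F_\xi}$ into $e^{iF_\xi/\pi}=e^{-2\langle\xi,c\rangle}$. Integration over $t\ge1/R$ yields
$$J_E=\kappa\cdot\Big(\text{constant term of }\int_BL(B)\wedge\sum_{\xi\ne0}\operatorname{tr}(e^{iF_\xi/\pi})\,(\xi/R)^*\Psi\Big),\tag{4}$$
where $\kappa$ depends only on $n$ and $b$. By Lemma 1.3, this is the assertion with $\kappa$ in place of $\kappa_n$.

**Step 4: The constant.** If $b<n-1$, both sides vanish. Otherwise take $B=S^{n-1}\times B'$, where $B'$ is a product of round 2-spheres. Let $E'$ be a line bundle on $B'$ with $I=\int_{B'}e^{iF/\pi}\ne0$. On $M=B\times\mathbb R^n/\mathbb Z^n$, let $E_r$ be $E'$ twisted by the connection $d+2\pi i\,r\langle x,dv\rangle$, where $x\in S^{n-1}$ and $0<r<1$.

The vertical operator is invertible, and the frequencies are $\xi=\lambda+rx$ with $\lambda\in\mathbb Z^n$. Since $c=0$, Step 2 is not needed, and (4) holds with an ordinary limit $R\to\infty$. Let $A$ be the volume of the annulus $r_0\le|x|\le r_1$. We have $d\Psi=-U$ away from $0$. So Stokes' theorem and a Riemann sum give
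$$J_{E_{r_1}}-J_{E_{r_0}}=-\kappa\,IA .$$
On the other hand, there is no spectral flow for small $\varepsilon$. With $a=rx$, Theorem 1.1 gives for the same difference
$$I\int\prod_{i=1}^n(-2\,da_i\wedge dv_i)=(-2)^n(-1)^{\frac{n(n-1)}2}IA .$$
Hence $\kappa=\kappa_n$. ∎

## 3. Generalized Dedekind Sums

### 3.1 A Finite Cocycle for the Eisenstein Form

We now compare (2) with (3). Both will be obtained by counting lattice points in random simplices, given by their vertices in one case and by their facets in the other. Averaging over piecewise linear sections is familiar from Sullivan's cocycle for the Euler class [Su].

**Proposition 3.1.** *The expression (2) is a power series in $z$. Apart from the constant term for $\chi=\Lambda^*$, its homogeneous components are cocycles which represent the classes of the components of $\mathcal E_\chi$.*

*Proof.* Fix $h\ge0$, with $h>0$ if $\chi=\Lambda^*$. Let $Y=\sum P_\alpha\,\alpha$ be a simplicial $(n-1)$-cycle whose coefficients are homogeneous polynomials of degree $h$ on $V^*$. They pair with power series by $f\mapsto P(-\partial_z)f(0)$. It suffices to show that $\mathbf s_\chi$ and $\mathcal E_\chi$ agree on every such $Y$, boundaries included.

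Put $X=\chi\setminus0$. The omitted point is irrelevant, since $P_\alpha(0)=0$ if $0\in\chi$. For a map $\phi$ from an oriented $n$-cell to $V^*$, let $\deg(\phi,\xi)$ be its degree at $\xi$.

**Step 1: A random Thom form.** Let $y_a\in V_a^*$ be independent random points with smooth, compactly supported densities, and write $\mathbb E$ for the mean. Let $\varphi_a$ be a smooth partition of unity subordinate to the open stars. The mean of the currents of integration over the sections $\sum\varphi_ay_a$ is a smooth Thom form $U$. By Lemma 1.4 we may use it to define $\mathcal E_\chi$.

For this form, $\int_\alpha\xi^*\Psi$ is the mean degree at $0$ of the map $(t,x)\mapsto t\xi-\sum\varphi_a(x)y_a$ on $[1,\infty)\times\alpha$. The $\varphi_a$ map $\alpha$ to the standard simplex with degree one. In barycentric coordinates, the Jacobian at a zero has the sign of $(-1)^{n-1}\det(y_{a_1},\dots,y_{a_n})$. By Lemma 1.3, $(-1)^{n-1}\int_Y\mathcal E_\chi$ is therefore the constant term, as $R\to\infty$, of
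$$\mathbb E\sum_\alpha\sum_{\xi\in X}P_\alpha(\xi)\deg\big([0,Ry_{a_1},\dots,Ry_{a_n}],\xi\big).\tag{5}$$

**Step 2: From vertices to facets.** Triangulate each prism $[0,1]\times\alpha$ in the standard way. Label the vertex $(0,a)$ by $v_a$ and the vertex $(1,a)$ by $w_a$. The prism is then the chain $\sum_j(-1)^{j-1}\beta_j$. Fix $q_a\in V_a^*$ with $\langle q_a,v_a\rangle=1$, and let $\varepsilon>0$ be small. Attach a point and a hyperplane through it to each vertex:

- to $(0,a)$, the point $\varepsilon q_a$ and the hyperplane $\langle\xi,v_a\rangle=\varepsilon$;
- to $(1,a)$, the point $Ry_a$ and the hyperplane $\langle\xi,w_a\rangle=R\langle y_a,w_a\rangle$.

For almost all $y$ and small $\varepsilon$, these hyperplanes miss $\chi$.

Define two sections $\phi_0,\phi_1$ of $V^*$ over the prisms, both affine on the barycentric subdivision. At the barycenter of a simplex, $\phi_0$ is the mean of the attached points. The section $\phi_1$ is the orthogonal projection of this mean to the intersection of the attached hyperplanes, for an inner product fixed for that simplex. At barycenters of $n$-simplices put $\phi_1=\phi_0$. Then $\phi_1$ maps each simplex of dimension less than $n$ into the union of its hyperplanes. Put
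$$I(\phi)=\sum_\alpha\sum_{\xi\in X}P_\alpha(\xi)\deg(\phi|_{[0,1]\times\alpha},\xi).$$
For small $\varepsilon$, $I(\phi_0)$ is the sum inside the mean in (5).

Let $H$ be the standard piecewise linear homotopy from $\phi_0$ to $\phi_1$. Consider the product cells of dimension at most $n-1$ in $[0,1]\times B\times[0,1]$. For almost all $y$ and small $\varepsilon$, $H$ misses $X$ on those cells on which one of the two interval coordinates is $0$ or $1$. We perturb $H$ so that it misses $X$ on the others too. This is possible because the complement of a discrete subset of $\mathbb R^n$ is $(n-2)$-connected.

The total degree of $H$ on the boundary of $[0,1]\times\alpha\times[0,1]$ is zero. The faces over $\partial\alpha$ cancel in the weighted sum, because $Y$ is a cycle. The face $\{0\}\times\alpha\times[0,1]$ is mapped near $0$ and contributes nothing. Hence
$$I(\phi_1)-I(\phi_0)=\pm\sum_\alpha\sum_{\xi\in X}P_\alpha(\xi)\deg\big(H|_{\{1\}\times\alpha\times[0,1]},\xi\big).$$
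The last degree is a bounded function of the differences $y_a-\xi/R$. Its mean is therefore a smooth, compactly supported function of $\xi/R$. By Poisson summation, the mean of the right hand side has no constant term. So $\mathbb E\,I(\phi_1)$ and (5) have the same constant term.

**Step 3: Counting points.** Let $\beta=(u_0,\dots,u_n)$ be one of the $\beta_j$, with hyperplanes $\langle\xi,u_i\rangle=r_i$. They bound a simplex $Q=[Q_0,\dots,Q_n]$, where $Q_i$ is opposite to the $i$-th hyperplane.

The degree of $\phi_1|_\beta$ does not change if the images of the barycenters move within the prescribed intersections. So we may assume that the barycenter of each proper face of $\beta$ goes to the barycenter of the complementary face of $Q$. This map is antipodal up to radial scaling, and so
$$\deg(\phi_1|_\beta,\xi)=(-1)^n\deg(Q,\xi).$$
For an $n$-tuple $u$ with levels $r$, let $C_r(u;z)$ be $\operatorname{sgn}\det u$ times the meromorphic continuation of the sum of $e^{-\langle\xi,z\rangle}$ over all $\xi\in\chi$ with $\langle\xi,u_i\rangle>r_i$ for every $i$.

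Brion's theorem [Br] says that the generating function of the lattice points in a simplex with rational facet normals is the sum of those of its vertex cones. This gives
$$\sum_{\xi\in\chi}\deg(Q,\xi)\,e^{-\langle\xi,z\rangle}=\sum_{i=0}^n(-1)^iC_r(\partial_i\beta;z).\tag{6}$$
Indeed, if all $u_i$ point inward, then $(-1)^i\operatorname{sgn}\det\partial_i\beta$ is the orientation of $Q$ for every $i$. Replacing $(u_i,r_i)$ by $(-u_i,-r_i)$ does not change $C_r$, because a set invariant under a lattice translation has generating function zero.

Put $f(t,x)=e^{-\langle x\rangle t}/(1-e^{-t})$. Summing geometric series,
$$C_r(u;z)=\operatorname{sgn}\det u\sum_{p\in\chi/d\mathbb Z^n}\prod_i e^{-r_iz_i}f\Big(dz_i,\frac{p_i-r_i}d\Big).\tag{7}$$
For a vector of type $v$ and small $\varepsilon$, the factor equals $f(dz_i,p_i/d)$. In the remaining $r_i$, each homogeneous component of (7) is a polynomial with periodic coefficients. These $r_i$ are $R$ times independent variables with smooth densities. So, up to $O(R^{-\infty})$, we may replace the periodic coefficients by their averages when taking the mean.

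The average of $f(t,x)$ over $x$ is $1/t$. Hence the mean of each component of (7) is a polynomial in $R$ up to $O(R^{-\infty})$, and its constant term is the corresponding component of (1).

The left hand side of (6) is a power series in $z$, so the same is true of (2). Finally, the constant term of $\mathbb E\,I(\phi_1)$ is
$$\sum_\alpha P_\alpha(-\partial_z)\sum_{i,j}(-1)^{j-1+n+i}C(\partial_i\beta_j;z)\Big|_{z=0}=(-1)^{n-1}\langle\mathbf s_\chi,Y\rangle .$$
Comparison with Step 1 finishes the proof. ∎

### 3.2 The Formula for Rho Invariants

*Proof of Theorem 1.* The vertical cohomology is $\bigwedge V^*\otimes E_0$. Theorem 1.2 and Propositions 2.1 and 3.1 give
$$\lim_{\varepsilon\to0}\eta(D_{E,\varepsilon})=\mathcal S(E)+\mu(E_0)+\sigma_E,\tag{8}$$
where
$$\mu(E_0):=\eta(D_E^B)+\kappa_n\operatorname{rk}E_0\int_BL(B)\wedge\mathcal E_{\Lambda^*}(0)\tag{9}$$
is formed with the Thom form of Section 2. Since $\rho_E(M)$ is independent of the metric, the formula follows.

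Clearly $\mu(E_0)$ does not involve $c$, and it vanishes if $E_0=0$. If $n$ is odd, the parity of the vertical degree anticommutes with $D_E^B$, and $\xi^*\psi$ is odd in $\xi$. So both terms in (9) vanish.

To see that $\mu$ is independent of the metrics, take $M=V/\Lambda$. Let $E$ be the complement of $\mathbb C$ in the direct image of the trivial line bundle under fiberwise doubling. Then $E_0=0$ and $E$ has finite holonomy, so $\rho_E(M)$ is rational [APS]. The formula expresses $\mu(\mathbb C)$ through rational topological invariants. Applied to bundles pulled back from $B$, it then shows that every $\mu(E_0)$ is independent of the metrics. ∎

**Immediate Applications.**

**Corollary 3.2.** *If $E_0=0$, then $\rho_E(M)$ depends only on $M$ and on the restriction of $E$ to one fiber. It is rational if this restriction has finite holonomy.*

*Proof.* We have $\mu(E_0)=\sigma_E=0$, and the restriction determines the $\chi_i$ and $m_i$. For rational cosets, (1) has rational coefficients. ∎

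**Example.** (i) Let $n=1$, $\Lambda=\mathbb Z$ and $\chi=x+\mathbb Z$ with $0<x\le1$. Before any constant term is deleted, $\mathbf s_\chi(z)=e^{-xz}/(1-e^{-z})-1/z$. For a line bundle over a circle bundle of degree $l$ on a surface, we get $\mathcal S(E)=2l(x^2-x+\frac16)$. With $\sigma_{\mathbb C}=-\operatorname{sgn}l$, this recovers [Bo, Thm. 3].

(ii) Let $n=2$ and $B=S^1$, with hyperbolic monodromy $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Let $\chi=-\nu+\mathbb Z^2$ with $\nu_1\notin\mathbb Z$, in the notation of [Bo, §4.4.3]. Only the constant term of (2) matters, and we may evaluate it at an eigenvector $z$ of $A$. The mixed terms then telescope around the circle. What remains is the degree zero part of $C(v,A^{-1}v;z)$ with $v=(1,0)$, and
$$\mathcal S(E)=\tfrac{2(a+d)}c\,P_2(\nu_1)-4\operatorname{sgn}(c)\,s_{\nu_1,\nu_2}(a,c).$$
With Atiyah's value of $\mu(\mathbb C)$ [At], this is the formula from which [Bo, Thm. 4] is obtained.

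**Remark 3.3.** Let $n=2$, with monodromy of order four and a parallel metric, and write $V_{\mathbb C}=K\oplus\bar K$. Then $\mathcal E_{\Lambda^*}=0$, and
$$\mu(E_0)=\pm\big(\rho_{E_0\otimes K}(B)-\rho_{E_0\otimes\bar K}(B)\big).$$
Here $B$ can be any odd dimensional manifold with a cyclic fourfold covering.

## 4. Solvmanifolds, Explicit Computations

We use the notation of Theorem 2 and view $M$ as a torus bundle over $B=\Gamma\backslash G/\exp V$. We evaluate $J_E$ first, and then the two remaining terms of Theorem 1.2 together.

### 4.1 The Eta Form Term

The algebra $\mathbb Q[\mathcal U]$ is commutative, since $N$ acts trivially on $V$. The kernel of any of its elements is a rational ideal of $\mathfrak g$. By minimality of $V$, the algebra is a field, and $\mathcal U$ is a group of units in it. By Dirichlet's theorem, $\operatorname{rk}\mathcal U\le n-1$, and equality forces the field to be totally real of degree $n$.

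The elements of $\Gamma$ act semisimply on $V$, and their logarithms span $\mathfrak g/\mathfrak n$. So all $\operatorname{ad}X|_V$ are semisimple. We use left invariant metrics for which these operators are normal.

**Lemma 4.1.** *For every such metric, $J_E=\zeta(E)$.*

*Proof.* In a flat trivialization, the metric on the bundle $V$ depends only on the absolute values of the eigenvalues of $\operatorname{Ad}g|_V$. Their logarithms range over a vector space of dimension $\operatorname{rk}\mathcal U$. The form $\xi^*\psi$ is pulled back from this space, so it vanishes if $\operatorname{rk}\mathcal U<n-1$.

Now let $\operatorname{rk}\mathcal U=n-1$. Take the $e_i$ orthonormal and $V^\perp=\bigcap\ker\theta^i$. Write $\operatorname{Ad}(g)e_i=e^{t_i}e_i$, so that $dt_i=\lambda_i$ and $\sum t_i=0$. In the left invariant frame, $\nabla^g$ is trivial and $\psi$ is the normalized volume form of the sphere. In particular, all components of $\mathcal E_\chi$ are closed. As $B$ is parallelizable, we may replace $L(B)$ by $1$.

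In this frame, a parallel section $\xi$ has components $e^{t_i}\xi_i$, and $c$ has components
$$c_i=-d\theta^i-\lambda_i\wedge\theta^i,\qquad dc_i=-\lambda_i\wedge c_i .$$
The form $\xi^*\psi$ is a function times $\lambda:=\lambda_1\cdots\lambda_{n-1}$. Consider a top degree form $\lambda\wedge\prod c_i^{h_i}$ on $B$. If the $h_i$ are not all equal, then $\sum h_i\lambda_i\ne0$. The form is then the differential of $\prod c_i^{h_i}$ times a suitable constant $(n-2)$-form in the $\lambda_i$. Being exact and invariant, it is zero.

So only $h_1=\dots=h_n=j$ contributes, which forces $q+1=n(j+1)$. This term of $\lambda\wedge e^{-2\langle\xi,c\rangle}$ is
$$\frac{2^{nj}}{(j!)^n}(\operatorname{Nm}\xi)^j\,\lambda\wedge(d\theta^1\cdots d\theta^n)^j .$$
It remains to average over the torus $\mathbb R^{n-1}/\log\mathcal U$. We regularize by $|e^t\xi|^{-s}$ and use Hecke's unfolding. For $n\ge2$, the frequencies are rational, because they have finite orbits modulo $\Lambda^*$. So $\operatorname{Nm}\xi\ne0$ for $\xi\neq0$.

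The map $t\mapsto x=e^t\xi/|e^t\xi|$ is a diffeomorphism onto an orthant of the sphere, with orientation sign $(-1)^{n-1}\operatorname{sgn}\operatorname{Nm}\xi$. Moreover,
$$|e^t\xi|^{-s}=|\operatorname{Nm}\xi|^{-s/n}\,|\operatorname{Nm}x|^{s/n}.$$
The average of $\sum m(\xi)(\operatorname{Nm}\xi)^j|e^t\xi|^{-s}\,\xi^*\psi/\lambda$ is thus
$$\frac{(-1)^{n-1}}{\operatorname{Reg}}\,L_E\Big(\frac sn-j\Big)\int_{\text{orthant}}|\operatorname{Nm}x|^{s/n}\,\psi .$$
The last integral is $2^{-n}$ at $s=0$. Since $(-1)^{n-1}2^{-n}\kappa_n=(-1)^{n(n-1)/2}$, Proposition 2.1 gives the claim. ∎

### 4.2 The Fiberwise Constant Forms

Let $D^0_\varepsilon$ be the restriction of $D_{E,\varepsilon}$ to the fiberwise constant forms $C^\infty(B,E_0)\otimes\bigwedge^{\rm ev}\mathfrak g^*$. It equals $\varepsilon(D_E^B+\varepsilon D')$, with $D'$ of order zero. So it has $\dim\ker D^B_E$ eigenvalues of size $O(\varepsilon^2)$, and by Theorem 1.2 the operator $D_{E,\varepsilon}$ has no others. Therefore
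$$\eta(D_E^B)+\sigma_E=\lim_{\varepsilon\to0}\eta(D^0_\varepsilon).\tag{10}$$

We compute this by deforming to an operator with symmetric spectrum and counting the spectral flow in finite dimensional pieces. Goette [Go] uses a similar strategy for homogeneous spaces of compact groups.

Choose ideals $0=\mathfrak n_0\subset V=\mathfrak n_1\subset\dots\subset\mathfrak n_p=\mathfrak n$ of $\mathfrak g$ with $[\mathfrak n,\mathfrak n_i]\subset\mathfrak n_{i-1}$, and an adapted orthonormal basis. Define a new metric by multiplying the basis vectors of the $i$-th layer by $T^{3^{p-i}}$, where $T\ge1$. Up to overall scale, the adiabatic limit multiplies the first layer by a further factor $1/\varepsilon$. The structure constants of the resulting orthonormal bases $X_i$ are bounded uniformly in $T$ and $\varepsilon\le1$.

**Lemma 4.2.** *For large $T$,*
$$\lim_{\varepsilon\to0}\eta(D^0_\varepsilon)=\sum_\xi m_N(\xi)\operatorname{sig}(\xi)+\ell_T\operatorname{rk}E_0,$$
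*where $\ell_T$ is independent of $E$ and tends to $-\vartheta$ as $T\to\infty$.*

*Proof.* Up to scale, $D^0_\varepsilon=P+A$. Here $P=\sum_{X_i\perp V}\operatorname{cl}(X_i)\nabla_{X_i}$, and $A$ is a constant Hermitian matrix, linear in the structure constants. For $0\ne v\in V$, the matrix $\operatorname{cl}(v)$ anticommutes with $P$. So $\eta(P)=0$.

We apply Theorem 1.1 to the path $P+uA$. Its local term is $\operatorname{rk}E_0\cdot\operatorname{vol}(B)$ times a universal polynomial in the structure constants. Let $\ell_T\operatorname{rk}E_0$ be the limit of this term as $\varepsilon\to0$.

The path preserves the space of sections that are parallel along $\mathfrak n$, and also its orthogonal complement. On the complement, the Poincaré inequality along the orbits of $N$ gives $\|\nabla s\|\ge C_1T\|s\|$. In addition,
$$\|Ps\|^2\ge\|\nabla s\|^2-C_2\|s\|\,\|\nabla s\| ,$$
with constants independent of $T$ and $\varepsilon$. So the path is invertible on the complement for large $T$.

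On the parallel sections, the path is the sum over $\xi$ of $m_N(\xi)$ copies of the matrix $2\pi i\operatorname{cl}(\xi)+uA$. Its signature is zero for $u=0$, and also for large $\xi$. For $u=1$ it is the matrix $\tau d_\xi+d_\xi\tau$ on $\bigwedge^{\rm ev}\mathfrak g^*_{\mathbb C}$, where $d_\xi=d+2\pi i\,\xi\wedge$. In the Hodge decomposition of $d_\xi$, all summands cancel in the signature except for a copy of $\tau d_\xi$ on $\bigwedge^q\mathfrak g^*_{\mathbb C}$. As $\tau=i^{q^2-1}*$ in degree $q+1$, the signature is $\operatorname{sig}(\xi)$. This proves the formula.

If $V\ne\mathfrak n$, then $\operatorname{vol}(B)\to0$, and hence $\ell_T\to0$.

Let $V=\mathfrak n$. Then $B$ is a flat torus of dimension $r\ge1$, and $\ell_T$ is the local term for $D^B_{\mathbb C}$ itself. If $D(\xi)$ denotes the matrix of this operator on the Fourier mode $\xi$, then
$$\ell_T=\eta(D_{\mathbb C}^B)-\sum_\xi\operatorname{sign}D(\xi).$$
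Split $\bigwedge V^*_{\mathbb C}$ into weight spaces for $\mathfrak g/\mathfrak n$. The differential preserves the weight $\gamma$, while $\tau$ changes it to $-\bar\gamma$. On the weights with $\operatorname{Re}\gamma\ne0$, the sign of $\operatorname{Re}\gamma(X)$ for a generic $X$ is an involution anticommuting with $D(\xi)$. These weights contribute nothing. On an imaginary weight, $D(\xi)=\operatorname{cl}(2\pi i\xi+\gamma)$. If $r\ge2$, this anticommutes with Clifford multiplication by an orthogonal vector. Hence $\ell_T=0$ in that case.

If $r=1$, then $n$ is even. Give the circle length one. The imaginary weights contribute eigenvalues $\epsilon_l(2\pi\xi+a_l)$ with $\xi\in\mathbb Z$, where the signs $\epsilon_l$ sum to zero. The formula for the Eta invariant of the circle gives
$$\ell_T=-\frac1\pi\sum_l\epsilon_la_l=-\int\operatorname{sig}(\xi)\,d\xi .$$
This is a multiple of $\operatorname{tr}(\tau_vJ)$ on $\bigwedge V^*$, where $J$ is the skew part of the generator of $\mathfrak g/\mathfrak n$. Now $J$ is quadratic in the Clifford generators, whereas $\tau_v$ has degree $n$. So the trace vanishes unless $n=2$ and $J\ne0$. This is exactly the case of the motion group. ∎

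*Proof of Theorem 2.* Combine Theorem 1.2 with Lemma 4.1, equation (10) and Lemma 4.2, for $E$ and for $\mathbb C$. Then let $T\to\infty$. ∎

**Example.** Let $\mathbb K$ be a totally real field of degree $n$, and let $j\ge1$. Let $N$ be the Heisenberg group with coordinates $x,y\in(\mathbb K\otimes\mathbb R)^j$ and $z\in\mathbb K\otimes\mathbb R$. Let the totally positive elements $a$ of norm one act by $(x,y,z)\mapsto(ax,y,az)$, and let $G$ be the semidirect product. Integers and totally positive units give a lattice, and the integral in $\zeta(E)$ is non-zero. So every totally real field and every negative integer $-j$ occur in Theorem 2.

### 4.3 General Solvmanifolds

Let $F$ be a finite group of orientation preserving affine maps of $\tilde M=\Gamma\backslash G$. Assume that it acts freely, by translations, on the torus $\mathbb T=\Gamma\backslash G/N$. Put $M=\tilde M/F$.

Every closed oriented solvmanifold of odd dimension at least three is diffeomorphic to such a quotient. Indeed, by [Mo] its fundamental group $\pi$ is an extension of $\mathbb Z^r$ by a torsion-free nilpotent group $\Delta$, which we may take non-trivial. Let $H\rtimes S$ be the real algebraic hull of $\pi$, with $H$ unipotent and $S$ reductive [Bau]. Let $N\subset H$ be the Zariski closure of $\Delta$. Then $S$ is abelian and acts trivially on $H/N$, and $\pi/\Delta$ is a lattice in $H/N$.

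The map $\pi/\Delta\to S$ is the product of a homomorphism with finite image and the restriction of a homomorphism $h:H/N\to S$. Take $G=\{x\,h(x):x\in H\}$, $\Gamma=\pi\cap G$ and $F=\pi/\Gamma$. The claim follows because infra-solvmanifolds with isomorphic fundamental groups are diffeomorphic [Bau].

A flat bundle on $M$ splits as $E=E'\oplus K_1\oplus\dots\oplus K_l$. Here the $K_i$ are flat line bundles from $\mathbb T/F$, and $E'$ has no parallel sections on the fibers of $M\to\mathbb T/F$.

For $\xi\in H^1(\mathbb T,\mathbb Z)$, let $W_\xi\subset\bigwedge^q\mathfrak g^*_{\mathbb C}$ consist of the forms whose product with $e^{2\pi i\int\xi}$ is $F$-invariant. Let $\operatorname{sig}_\xi$ be defined like $\operatorname{sig}$, with the Hermitian form restricted to $W_\xi$.

**Corollary 4.3.** *For the line bundle $K$ with connection $d+2\pi i\,a$, where $a\in(\mathfrak g/\mathfrak n)^*$, we have the finite sum*
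$$\rho_K(M)=\sum_{\xi\in H^1(\mathbb T,\mathbb Z)}\big(\operatorname{sig}_\xi(\xi+a)-\operatorname{sig}_\xi(\xi)\big).$$
*In general,*
$$\rho_E(M)=\sum_i\rho_{K_i}(M)+\frac1{|F|}\Big(\rho_{E'}(\tilde M)+\operatorname{rk}E'\sum_{K\in\hat F}\rho_K(M)\Big),$$
*where $\rho_{E'}(\tilde M)$ is given by Theorem 2.*

*Proof.* Use an $F$-invariant left invariant metric. Since $L(M)=1$ in real cohomology and $\dim M\ge3$, the local term in Theorem 1.1 vanishes when a flat bundle is twisted by the path $d+2\pi i\,ua$.

By Nomizu's theorem [Nom], invariant forms compute the cohomology of the nilmanifold fibers. So for line bundles from $\mathbb T/F$, all harmonic forms lie in $C^\infty(\mathbb T)\otimes\bigwedge\mathfrak g^*$. Counting the spectral flow there, as in Lemma 4.2, gives the first formula.

A finite dimensional unitary representation of a finitely generated nilpotent group without fixed vectors has no cohomology. Hence all $E'\otimes K$ are acyclic, and $\eta(D_{E'\otimes K})$ does not depend on $K$. Decomposing forms on $\tilde M$ under $F$ now gives
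$$\rho_{E'}(\tilde M)=|F|\,\rho_{E'}(M)-\operatorname{rk}E'\sum_{K\in\hat F}\rho_K(M).$$
This is the second formula. ∎
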